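\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Approximation properties and bounded $p$-variation]{Approximation
properties of James' space and of the functions of bounded $p$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that James' space $J$ and the James function space $V_2^0$ fail the
uniform approximation property. We also prove that the space of functions of
bounded quadratic variation on $[0,1]^d$ has the approximation property if and
only if $d=1$. For $d=1$ it has the bounded approximation property, while for
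$d\geq2$ it contains a complemented copy of every separable reflexive
$2$-convex Banach lattice. The results hold with any $1<p<\infty$ in place
of $2$.
\end{abstract}

\maketitle

\section{Introduction.}
The $p$-variation of N. Wiener and L. C. Young has given Banach space theory
two of its standard examples. Fix $1<p<\infty$ and let $V_p$ be the space of
all $f:[0,1]\to\rr$ with $f(0)=0$ and
\[\|f\|=\sup_{t_0<\dots<t_n}\Big(\sum_i|f(t_{i+1})-f(t_i)|^p\Big)^{1/p}<\infty.\]
The same formula, applied to null sequences, defines the space $J_p$, and
$J=J_2$ is the quasi-reflexive space of R. C. James \cite{Ja}. The closure of
the continuous piecewise affine functions in $V_p$ is denoted by $V_p^0$. The
space $V_2^0$ is the James function space of \cite{LS}, and S. V. Kisliakov
\cite{K} identified $V_p$ with the second dual of $V_p^0$.

The subspaces of $V_2^0$ were studied by Argyros, Manoussakis and Petrakis
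\cite{AMP} and by Apatsidis, Argyros and Kanellopoulos \cite{AAK}. The latter
paper is our starting point. Its authors attach a Hausdorff type measure to
each $f\in V_2$ and use these measures to decide which subspaces of $V_2^0$
contain $c_0$ or the stopping time space $S^2$. One of their tools is that
functions which oscillate on widely separated scales, and whose increments are
dominated by a single measure, add up like the basis of $c_0$. We shall see
that this also restricts the operators on $V_p$, and that it leads to answers
to the basic approximation problems for these spaces.

A Banach space has the \emph{approximation property} (AP) if its identity is a
limit of finite rank operators, uniformly on compact sets. It has the
\emph{bounded approximation property} (BAP) if these operators can be taken
uniformly bounded. It has the \emph{uniform approximation property} (UAP) if
there are a constant $M$ and a function $r(k)$ such that any $k$ vectors are
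fixed by an operator of norm at most $M$ and rank at most $r(k)$. The spaces
$J_p$ and $V_p^0$ have bases, so for them only the last property is in
question.

\textit{Problem 1.} Do James' space and the James function space have the UAP?

The UAP was introduced by Pe\l czy\'nski and Rosenthal \cite{PR}, who proved it
for the $L_p$ spaces. It holds for reflexive Orlicz spaces \cite{LT1} and, by
a theorem of P. W. Jones \cite{Jn}, for $H^1$. S. Heinrich \cite{He} showed
that it is self-dual and equivalent to the BAP of all ultrapowers. It fails for
the compact operators on $\ell_2$, by A. Szankowski's theorem that $B(\ell_2)$
lacks the AP \cite{S2}.

The second problem concerns the non-separable spaces, in any number of
variables. Let $V_p([0,1]^d)$ consist of the functions which vanish whenever
some coordinate is $0$ and satisfy
\[\|F\|=\sup\Big(\sum_{I_1\in\mathcal I_1}\dots\sum_{I_d\in\mathcal I_d}
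|\Delta_{I_1\times\dots\times I_d}F|^p\Big)^{1/p}<\infty.\]
Here $\mathcal I_1,\dots,\mathcal I_d$ run over the finite partitions of
$[0,1]$ into intervals, and $\Delta_{I_1\times\dots\times I_d}F$ is the
alternating sum of the values of $F$ at the vertices of the box. This is the
$p$-variation in the sense of Vitali, which for $d=2$ is used in the theory of
Gaussian rough paths (see \cite{FV}).

\textit{Problem 2.} Does $V_p([0,1]^d)$ have the AP?

For $p=1$ the corresponding space is an $L_1$ space and has the UAP. Alberti,
Cs\"ornyei, Pe\l czy\'nski and Preiss \cite{ACPP} proved the BAP for the space
of functions on $\rr^d$ whose gradient is a measure. Few naturally defined
spaces are known to fail the AP. Besides \cite{S2} we mention two recent
preprints, \cite{X1} on $C^*_r(SL_3(\mathbb Z))$ and \cite{X2} on $H^\infty$.
The second of these also concludes that the disc algebra fails the UAP.

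The two problems are not among those posed in \cite{AAK}, and we know of no
earlier answer to either. Our results are the following.

\textit{Theorem A.} The spaces $J_p$, $V_p^0$ and $V_p$ fail the UAP.

\textit{Theorem B.} The space $V_p([0,1]^d)$ has the AP if and only if $d=1$.
More precisely:
\begin{enumerate}
\item The space $V_p$ has the BAP.
\item For $d\geq2$, every separable reflexive $p$-convex Banach lattice is
isomorphic to a complemented subspace of $V_p([0,1]^d)$ which consists of
continuous functions. Hence neither $V_p([0,1]^d)$ nor its subspace of
continuous functions has the AP.
\end{enumerate}

We now outline the proofs. Part (1) of Theorem B is the easiest. A change of
variable makes the given functions H\"older continuous. We then sort the dyadic
intervals into finitely many classes, according to the Faber--Schauder
coefficients of these functions, and average within each class.

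For part (2) we regard the two partitions in the definition of the norm as the
strategies of two players who cannot communicate. Every finite dimensional
lattice norm can be encoded by such a game, in which one player chooses points
of a finite vector space and the other chooses affine subspaces. The
construction was suggested by the two prover zero knowledge protocols of
\cite{BGKW}, although no result about them is used. The payoff is dominated by
the Lebesgue measure of the set which the first player occupies. This allows
infinitely many games to be placed on different scales, and gives a
complemented $\ell_\infty$-sum of finite dimensional lattices. Szankowski's
lattice without the AP \cite{S1} then finishes the proof.

Theorem A uses P. Enflo's method of comparing successive averaged traces
\cite{E}. To an operator $T$ on $V_p$ we attach numbers
$\beta_1,\dots,\beta_N$, where $\beta_n$ depends on the action of $T$ on a
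number of vectors that is independent of $N$. If $T$ fixes these vectors then
$\beta_n\geq1/2$, and if $T$ has small rank then $\beta_N$ is small. The
comparison of $\beta_{n-1}$ with $\beta_n$ has two ingredients. The first is
that $T$ is \emph{local} on average: it cannot move increments of a function
to intervals where that function is constant. Otherwise we could repeat the
function on many scales, under one dominating measure, and $T$ would have a
large norm. Locality makes the traces of $T$ on neighbouring parts of $[0,1]$
almost equal. The second ingredient is an estimate over finite fields. It
recovers the trace associated with a labelling from the traces associated with
labellings which carry half as many digits. The locality argument uses up
digits, and the parameters are chosen so that the doubling supplies more than
are used.

Two questions are left open. We do not know whether $V_p$ has the metric
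approximation property. Also, Theorem B does not cover the variation in several
variables which is defined by arbitrary disjoint boxes, as in \cite{AMP} (the
controlled variation of \cite{FV}).

\section{Preparatory work on $V_p$.}
This section has two subsections. The first fixes the notation, and the second
contains two elementary upper estimates. The three later sections are
independent of each other.

\subsection{Preliminaries.}
All spaces are real, $p'$ is the conjugate exponent of $p$, and $C$ denotes
constants depending only on $p$. Intervals are closed, and two intervals
\emph{overlap} if their interiors meet. We write $|\cdot|$ both for Lebesgue
measure and for the cardinality of a finite set.

Let $I=[a,b]$. We put $\Delta_If=f(b)-f(a)$ and denote by $v_p(f,I)$ the
$p$-variation of $f$ on $I$. The set function $v_p^p(f,\cdot)$ is
superadditive. The left and right halves of $I$ are $I^-$ and $I^+$, and
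$\varphi_I$ is the increasing affine map of $[0,1]$ onto $I$. The \emph{ramp}
$\rho_I$ is $0$ on $[0,a]$, $1$ on $[b,1]$ and affine on $I$. The \emph{hat}
on $I$ is $\Lambda_I=\rho_{I^-}-\rho_{I^+}$. For non-overlapping intervals
$I_i$, H\"older's inequality gives
\begin{equation}\label{dual}
\Big\|\sum_ic_i\Delta_{I_i}\Big\|_{V_p^*}\leq\Big(\sum_i|c_i|^{p'}\Big)^{1/p'}.
\end{equation}
Put $\gamma(x)=\min\{x^{1/p'},x^{-1/p}\}$, so that
$\sum_{s\in\mathbb Z}\gamma(2^sx)\leq C$ for all $x>0$. If
$\|f\|_\infty\leq Mb^{1/p}$ and $f$ has Lipschitz constant at most
$Mb^{-1/p'}$, then
\begin{equation}\label{scale}
|\Delta_If|\leq2M|I|^{1/p}\gamma(|I|/b)\quad\text{for every interval }I.
\end{equation}

\begin{lem}\label{affine}
Let $\Gamma\subseteq[0,1]$ be closed, with $0,1\in\Gamma$. If $f$ is affine on
the closure of each component of $[0,1]\setminus\Gamma$, then the
$p$-variation of $f$ can be computed using points of $\Gamma$ only.
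\end{lem}
\begin{proof}
For $0<u<1$ let $\kappa_u:[0,1]\to\Gamma$ fix $\Gamma$ and send a point $x$ of
a component $(a,b)$ to $a$ if $x<a+u(b-a)$, and to $b$ otherwise. These maps
are non-decreasing and $f=\int_0^1f\circ\kappa_u\,du$ pointwise. Now apply
Minkowski's inequality.
\end{proof}

In particular, for finite $\Gamma$ the operator $P_\Gamma$ of piecewise affine
interpolation on $\Gamma$ is a contraction from $V_p$ into $V_p^0$.

\subsection{Functions dominated by measures.}
The next notion is the domination of \cite{AAK} without the error term.

\begin{defn}
A function $f$ is dominated by a positive atomless measure $\mu$ if
$|\Delta_If|^p\leq\mu(I)$ for every interval $I$.
\end{defn}

\begin{lem}\label{glue}
Let $(D_i)_i$ be non-overlapping intervals, and let $u_i\in V_p$ vanish outside
the interior of $D_i$. Then $\|\sum_iu_i\|^p\leq2^{p-1}\sum_i\|u_i\|^p$. If
every $u_i$ is dominated by $\mu$, then $\sum_iu_i$ is dominated by
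$2^{p-1}\mu$.
\end{lem}
\begin{proof}
For an interval $I$ we have $\Delta_Iu_i=\Delta_{I\cap D_i}u_i$, and at most
two of these numbers are non-zero. Hence
$|\Delta_I\sum_iu_i|^p\leq2^{p-1}\sum_i|\Delta_{I\cap D_i}u_i|^p$, which gives
both assertions.
\end{proof}

The following is a local form of an estimate of Z. Ciesielski \cite{C}.

\begin{lem}\label{hats}
Let $\mathcal D$ be a family of dyadic intervals and let $|c_I|\leq1$ for
$I\in\mathcal D$. Then
$\|\sum_{I\in\mathcal D}c_I|I|^{1/p}\Lambda_I\|\leq C|\bigcup\mathcal D|^{1/p}$.
\end{lem}
\begin{proof}
For a maximal $D\in\mathcal D$ let $u_D$ be the sum of the terms with
$I\subseteq D$. Apply (\ref{scale}), with $b=2^{-s}$ and $M=2$, to the sum of
those among them with $|I|=2^{-s}$, and add over $s$. This gives
$|\Delta_Au_D|\leq C|A|^{1/p}$ for every interval $A$, so
$\|u_D\|^p\leq C|D|$. Lemma \ref{glue} completes the proof.
\end{proof}

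\section{On the bounded approximation property of $V_p$.}
Here we prove part (1) of Theorem B. We begin with a linear version of the
familiar factorization of a function of bounded $p$-variation through a
H\"older function (cf. \cite{CG}).

\begin{lem}\label{repar}
Given $f_1,\dots,f_k\in V_p$, there are linear contractions $A,B$ on $V_p$ such
that $BA$ is the identity and every $Af_i$ is H\"older continuous of order
$1/p$.
\end{lem}
\begin{proof}
Put $\sigma(t)=M^{-1}\big(t+\sum_iv_p^p(f_i,[0,t])\big)$, with $M$ chosen so
that $\sigma(1)=1$. Then $\sigma$ is strictly increasing and
$|f_i(t)-f_i(s)|^p\leq M|\sigma(t)-\sigma(s)|$. Let $Bf=f\circ\sigma$, and let
$\Gamma$ be the closure of the range of $\sigma$.

Define $Af(\sigma(t))=f(t)$. A point of $\Gamma$ outside the range can be
written in exactly one way as $\sigma(t^+)$ or $\sigma(t^-)$, and there we let
$Af$ be $f(t^+)$ or $f(t^-)$ respectively. These limits exist for every
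$f\in V_p$. Finally extend $Af$ affinely over the gaps of $\Gamma$. Every
variation sum of $Af$ on $\Gamma$ is a limit of variation sums of $f$, so
$\|A\|\leq1$ by Lemma \ref{affine}. In the same way
$|Af_i(x)-Af_i(y)|^p\leq M|x-y|$ on $\Gamma$, and the affine extension
multiplies the H\"older constant by at most $3$.
\end{proof}

\begin{thm}\label{bap}
The space $V_p$ has the bounded approximation property.
\end{thm}
\begin{proof}
Let $f_1,\dots,f_k\in V_p$ and $\ee>0$. We seek a finite rank operator $T$ with
$\|T\|\leq C$ and $\|Tf_i-f_i\|\leq C\ee$ for all $i$. By Lemma \ref{repar} we
may assume that the $f_i$ are H\"older continuous of order $1/p$. For a dyadic
interval $I$ put
\[c_I(f)=\tfrac12|I|^{-1/p}(\Delta_{I^-}f-\Delta_{I^+}f).\]
Then $|I||c_I(f)|^p\leq v_p^p(f,I)$ for all $f\in V_p$, and
$M=\sup_{i,I}|c_I(f_i)|$ is finite. If $P_n$ denotes interpolation at the
multiples of $2^{-n}$, the Faber--Schauder expansion reads
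\[f_i=P_nf_i+\sum_{|I|\leq2^{-n}}c_I(f_i)|I|^{1/p}\Lambda_I.\]

Colour the dyadic intervals with finitely many colours so that
$|c_I(f_i)-c_{I'}(f_i)|\leq\ee$ for all $i$ whenever $I$ and $I'$ have the same
colour. Let $U_{\chi,n}$ be the union of the intervals of colour $\chi$ and
length at most $2^{-n}$. Call a dyadic interval $D$ of length $2^{-n}$
\emph{$\chi$-full} if $|D\cap U_{\chi,n}|\geq|D|/2$. In that case let
$c_{D,\chi}$ be the average of the functionals $c_I$ over the maximal intervals
$I\subseteq D$ of colour $\chi$, with weights proportional to $|I|$. By
Jensen's inequality,
\begin{equation}\label{full}
|D||c_{D,\chi}(f)|^p\leq2v_p^p(f,D).
\end{equation}
For $I\subseteq D$ of colour $\chi$, put $\tilde c_I=c_{D,\chi}$ if $D$ is
$\chi$-full and $\tilde c_I=0$ otherwise. In the second case call $I$
\emph{omitted}. The operator
\[T_nf=P_nf+\sum_{|I|\leq2^{-n}}\tilde c_I(f)|I|^{1/p}\Lambda_I\]
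has finite rank. By (\ref{full}) and Lemma \ref{hats}, the terms with
$I\subseteq D$ have a sum of norm at most $Cv_p(f,D)$. Hence $\|T_n\|\leq C$ by
Lemma \ref{glue}. If $B_n$ is the union of the omitted intervals, Lemma
\ref{hats} also gives
\[\|f_i-T_nf_i\|\leq C\ee+CM|B_n|^{1/p}.\]
A point which is not a dyadic rational and lies in infinitely many $B_n$
belongs to $\bigcap_nU_{\chi,n}$ for some $\chi$, without being a density point
of that set. Such points form a null set. Thus $|B_n|\to0$, and we take $T=T_n$
with $n$ large.
\end{proof}

\section{On the embedding of Banach lattices into $V_p([0,1]^2)$.}
This section proves part (2) of Theorem B in three subsections. The first
encodes a lattice norm by a configuration in a finite vector space. The second
provides the functions which transfer the configuration to the square, and the
third constructs the embedding and the projection.

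\subsection{A configuration associated to a lattice norm.}
We use a standard consequence of Han's entropy inequality \cite{Ha}.

\begin{lem}\label{han}
If $Z$ is a non-empty subset of a finite vector space $\bigoplus_vU_v$, then
\[\sum_{z\in Z}\sum_v\log|Z\cap(z+U_v)|\leq|Z|\log|Z|.\]
\end{lem}
\begin{proof}
Let $X=(X_v)_v$ be uniformly distributed on $Z$. The conditional entropy of
$X_v$, given all the other coordinates, is
$|Z|^{-1}\sum_{z\in Z}\log|Z\cap(z+U_v)|$. It is at most the conditional
entropy of $X_v$ given the preceding coordinates, and the latter entropies add
up to $\log|Z|$.
\end{proof}

Let $\mathsf N$ be a lattice norm on $\rr^m$ with $\mathsf N(e_i)=1$ for all
$i$. Let $B_{\mathsf N}\subseteq[0,1]^m$ be the positive part of the dual unit
ball, so that $\mathsf N(f)=\max_{b\in B_{\mathsf N}}\sum_ib_if_i$ for
$f\geq0$.

\begin{prop}\label{game}
For every $\ee>0$ there are finite vector spaces $\Omega$ and $Q$ over a field
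of characteristic $2$, a linear surjection $\pi:\Omega\to Q$, and subspaces
$U_{ij}\subseteq\Omega$, $1\leq i,j\leq m$, with the following properties.
\begin{enumerate}
\item[(i)] The map $\pi$ is injective on each $U_{ij}$.
\item[(ii)] Let $b\in B_{\mathsf N}$, and let $S\subseteq\{1,\dots,m\}^2$ have
$\lceil mb_i\rceil$ elements in the $i$-th row, for every $i$. Then $\pi$ is
injective on $\sum_{(i,j)\in S}U_{ij}$.
\item[(iii)] Let $\pi$ be injective on $Z\subseteq\Omega$, and let each
$Y_{ij}$ be a union of cosets of $U_{ij}$ with $|Y_{ij}|\leq|Q|$. Then for
every $f\geq0$ with $\mathsf N(f)\leq1$,
\[\frac1m\sum_{i,j}f_i|Z\cap Y_{ij}|\leq8|Z|+\ee|Q|.\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal K$ be the set of vectors $k$ with positive integer coordinates
and $\mathsf N(k)\leq2m$. All their coordinates are at most $2m$. Take a finite
field $\ff$ of characteristic $2$ with $q\geq\max\{2m^3,(m/\ee)^2\}$ elements.
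For $k\in\mathcal K$ put $U_{ij}^k=\ff^{k_i}$ and
$\Omega_k=\bigoplus_{i,j}U_{ij}^k$. Since $\dim\Omega_k\leq q$, there is a
Vandermonde matrix $\pi_k:\Omega_k\to\ff^{4m^2}$ in which every set of at most
$4m^2$ columns is independent. Let
\[\Omega=\bigoplus_{k\in\mathcal K}\Omega_k,\qquad
U_{ij}=\bigoplus_{k\in\mathcal K}U_{ij}^k,\qquad
\pi=\bigoplus_{k\in\mathcal K}\pi_k,\qquad Q=\pi(\Omega).\]
Property (i) is clear. Property (ii) holds because, for each $k\in\mathcal K$,
\[\sum_ik_i\lceil mb_i\rceil\leq m\mathsf N(k)+\sum_ik_i\leq4m^2.\]

For (iii) put $k_i=\lfloor mf_i\rfloor+1$. Then $k\in\mathcal K$ and
$f_i\leq k_i/m$. Let $Z_{ij}$ be the set of $z\in Z$ with
$|Z\cap(z+U_{ij}^k)|\geq q^{k_i/2}$. The set $Y_{ij}$ is a union of cosets of
$U_{ij}^k$, and $Z\setminus Z_{ij}$ occupies a proportion at most $q^{-1/2}$ of
each of them. Hence
\[|Z\cap Y_{ij}|\leq|Z_{ij}|+q^{-1/2}|Q|.\]
Each coset of $\Omega_k$ contains at most $q^{4m^2}$ points of $Z$, because
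$\pi$ takes at most that many values on it. Applying Lemma \ref{han} in each of
these cosets and adding, we get
$\sum_{i,j}\frac{k_i}2|Z_{ij}|\leq4m^2|Z|$. Therefore
\[\frac1m\sum_{i,j}f_i|Z\cap Y_{ij}|\leq\frac1{m^2}\sum_{i,j}k_i|Z_{ij}|
+mq^{-1/2}|Q|\leq8|Z|+\ee|Q|.\qedhere\]
\end{proof}

\subsection{Primitives of Rademacher functions.}
The functions below are localized versions of those which span $c_0$ in $V_2^0$
(see \cite{LS}, \cite{AMP}, \cite{AAK}). Property (ii) plays the role of the
biorthogonality estimates of \cite{AAK}.

\begin{lem}\label{saw}
Let $(D_\alpha)_{\alpha\geq1}$ be dyadic intervals, with repetitions allowed.
There are continuous functions $\phi_\alpha\in V_p$ with
$\|\phi_\alpha\|_\infty\leq2^{-\alpha}|D_\alpha|$, and functionals
$\phi_\alpha^*$ with $\phi_\alpha^*(\phi_{\alpha'})=\delta_{\alpha\alpha'}$,
such that the following hold.
\begin{enumerate}
\item[(i)] $\phi_\alpha^*=\sum_{I\in\mathcal I_\alpha}c_I\Delta_I$, where
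$\mathcal I_\alpha$ is a finite partition of $D_\alpha$ and
$\|(c_I)\|_{p'}=|D_\alpha|^{-1/p}$.
\item[(ii)] For each finite partition $\mathcal I$ of $[0,1]$ there are
$a_\alpha\geq0$ such that $\sum_\alpha a_\alpha\leq1$,
$\sum_{\alpha:D_\alpha=D}a_\alpha\leq|D|$ for every $D$, and
\[\sum_{I\in\mathcal I}\Big|\Delta_I\sum_\alpha t_\alpha\phi_\alpha\Big|^p
\leq C\sum_\alpha a_\alpha|t_\alpha|^p\]
for all finitely supported $(t_\alpha)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r_s$ take the values $1$ and $-1$ alternately on the dyadic intervals of
length $2^{-s}$. Choose distinct integers $s_\alpha$ with
$2^{-s_\alpha/p}\leq2^{-\alpha}|D_\alpha|$. Let $\mathcal I_\alpha$ consist of
the dyadic subintervals of $D_\alpha$ of length $2^{-s_\alpha}$, and put
\[\phi_\alpha(x)=2^{s_\alpha/p'}\int_{[0,x]\cap D_\alpha}r_{s_\alpha},\qquad
\phi_\alpha^*=|D_\alpha|^{-1}2^{-s_\alpha/p'}
\sum_{I\in\mathcal I_\alpha}r_{s_\alpha}(I)\Delta_I.\]
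The uniform bound and (i) are immediate. Biorthogonality follows from the
orthogonality of the functions $r_{s_\alpha}1_{D_\alpha}$.

For (ii), let $a_\alpha'$ be the sum of $|I|\gamma(2^{s_\alpha}|I|)$ over the
$I\in\mathcal I$ which overlap $D_\alpha$. We have
$|\Delta_I\phi_\alpha|\leq2|I|^{1/p}\gamma(2^{s_\alpha}|I|)$ by (\ref{scale}),
and $\sum_\alpha\gamma(2^{s_\alpha}|I|)\leq C$. So H\"older's inequality gives
the required estimate with $a'_\alpha$ in place of $a_\alpha$, and also
$\sum_\alpha a_\alpha'\leq C$. In $\sum_{\alpha:D_\alpha=D}a_\alpha'$ the
intervals $I\subseteq D$ contribute at most $C|D|$. At most two other intervals
overlap $D$, and each contributes at most
$\sum_{\alpha:D_\alpha=D}2^{-s_\alpha/p}\leq|D|$. It remains to divide the
$a_\alpha'$ by a constant.
\end{proof}

\subsection{The embedding and the projection.}

\begin{thm}\label{sum}
Let $(X_n)_{n\geq1}$ be finite dimensional Banach lattices which are $p$-convex
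with constant one. Then $(\sum_n\oplus X_n)_{\ell_\infty}$ is isomorphic to a
complemented subspace of $V_p([0,1]^2)$ which consists of continuous functions.
\end{thm}
\begin{proof}
Identify $X_n$ with $\rr^{m_n}$ so that the unit vectors have norm one. By
$p$-convexity, $\mathsf N_n(f)=\||f|^{1/p}\|_{X_n}^p$ is a lattice norm. Apply
Proposition \ref{game} to it with $\ee=2^{-n}$, obtaining $\Omega_n$, $Q_n$,
$\pi_n$ and $U_{nij}$. We regard the $\Omega_n$ as disjoint sets and call their
elements \emph{points}. A \emph{line} is a coset of some $U_{nij}$, marked with
the triple $(n,i,j)$. For $\omega\in\Omega_n$ let $\ell_{ij}(\omega)$ be the
line through $\omega$ marked $(n,i,j)$. Two lines are \emph{equivalent} if they
have the same mark and the same image under $\pi_n$.

For each $n$, assign the dyadic intervals of length $1/|Q_n|$ bijectively to
the fibres of $\pi_n$. Let $D_\omega$ be the interval assigned to the fibre of
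$\omega$. Also, for each $n$, assign non-overlapping dyadic intervals to the
equivalence classes of lines in $\Omega_n$. Let $D_\ell$ be the interval
assigned to the class of $\ell$. Apply Lemma \ref{saw} once to the family of
all $D_\omega$ and once to the family of all $D_\ell$, and put
$\psi_\ell=|D_\ell|^{-1/p}\phi_\ell$ and
$\psi_\ell^*=|D_\ell|^{1/p}\phi_\ell^*$. For a bounded sequence $x=(x^n)_n$
with $x^n\in X_n$, and for $F\in V_p([0,1]^2)$, define
\[Ax=\sum_nm_n^{-1/p}\sum_{i,j}x_i^n\sum_{\omega\in\Omega_n}
\phi_\omega\otimes\psi_{\ell_{ij}(\omega)},\]
\[(BF)_i^n=\frac{m_n^{1/p}}{m_n|\Omega_n|}\sum_j\sum_{\omega\in\Omega_n}
(\phi_\omega^*\otimes\psi_{\ell_{ij}(\omega)}^*)(F).\]
The first series converges uniformly, so $Ax$ is continuous, and $BAx=x$ by
biorthogonality. It suffices to show that $A$ and $B$ are bounded.

\medskip
\noindent\textit{Claim} 1. $\|A\|\leq C$.

Let $\sup_n\|x^n\|\leq1$. By pointwise convergence we may assume that only
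finitely many $x^n$ are non-zero. Fix partitions $\mathcal I$ and
$\mathcal I'$, and let $(a_\omega)$ and $(a_\ell)$ be the numbers which Lemma
\ref{saw} provides for them. Using that lemma first in one variable and then in
the other, we obtain
\[\sum_{I\in\mathcal I}\sum_{I'\in\mathcal I'}|\Delta_{I\times I'}Ax|^p\leq
C\sum_n\Sigma_n,\qquad
\Sigma_n=\frac1{m_n}\sum_{i,j}|x_i^n|^p\sum_{\omega\in\Omega_n}
a_\omega\frac{a_{\ell_{ij}(\omega)}}{|D_{\ell_{ij}(\omega)}|}.\]
Fix $n$. From each fibre of $\pi_n$ select at most one point, taking $\omega$
with probability $|Q_n|a_\omega$. Independently, from each class of lines
select at most one line, taking $\ell$ with probability $a_\ell/|D_\ell|$.
Both selections are possible by Lemma \ref{saw}(ii). Let $Z$ be the set of
selected points, and $Y_{ij}$ the union of the selected lines marked $(n,i,j)$.
Then $\pi_n$ is injective on $Z$ and on each $Y_{ij}$. Proposition
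\ref{game}(iii) yields
\[\Sigma_n=\frac1{|Q_n|}\E\,\frac1{m_n}\sum_{i,j}|x_i^n|^p|Z\cap Y_{ij}|
\leq8\sum_{\omega\in\Omega_n}a_\omega+2^{-n}.\]
Hence $\sum_n\Sigma_n\leq9$, which proves the claim.

\medskip
\noindent\textit{Claim} 2. $\|B\|\leq1$.

Fix $n$, omit it from the notation, and let $b\in B_{\mathsf N}$. Put
\[c_{ij}(\omega)=(\phi_\omega^*\otimes\psi_{\ell_{ij}(\omega)}^*)(F),\qquad
\sigma_{ij}=\frac1{|\Omega|}\sum_{\omega\in\Omega}|c_{ij}(\omega)|^p.\]
Let $S$ consist of the positions of the $\lceil mb_i\rceil$ largest numbers
$\sigma_{ij}$ in each row $i$. By Jensen's inequality,
\[\sum_ib_i|(BF)_i|^p\leq\sum_ib_i\sum_j\sigma_{ij}
\leq\sum_{(i,j)\in S}\sigma_{ij}.\]
By Proposition \ref{game}(ii), some linear complement of $\ker\pi$ contains
$U_{ij}$ for all $(i,j)\in S$. Its cosets partition $\Omega$ into sets of size
$|Q|$, so one of them, say $Z$, satisfies
\[\sum_{(i,j)\in S}\sigma_{ij}\leq
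\frac1{|Q|}\sum_{(i,j)\in S}\sum_{\omega\in Z}|c_{ij}(\omega)|^p
\leq\sum_{(i,j)\in S}\sum_{\omega\in Z}\ \sum_{I\in\mathcal I_\omega}\
\sum_{I'\in\mathcal I_{\ell_{ij}(\omega)}}|\Delta_{I\times I'}F|^p.\]
The second inequality comes from Lemma \ref{saw}(i). Since $\pi$ is injective
on $Z$, the intervals $D_\omega$, $\omega\in Z$, do not overlap. The lines
which occur are contained in $Z$, so distinct ones are inequivalent and their
intervals $D_\ell$ do not overlap either. Thus the rectangles in the last sum
belong to a single grid, and each occurs once. The sum is therefore at most
$\|F\|^p$. Taking the maximum over $b$ proves the claim and the theorem.
\end{proof}

The passage to infinite dimensional lattices is an argument of W. B. Johnson
\cite{Jo}.

\begin{cor}\label{lattices}
Let $d\geq2$. Every separable reflexive $p$-convex Banach lattice $X$ is
isomorphic to a complemented subspace of $V_p([0,1]^d)$ which consists of
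continuous functions. In particular $V_p([0,1]^d)$ and its subspace of
continuous functions fail the AP.
\end{cor}
\begin{proof}
The map $F\mapsto F(t_1,t_2)t_3\cdots t_d$ is a contraction from $V_p([0,1]^2)$
into $V_p([0,1]^d)$, and restriction to $t_3=\dots=t_d=1$ is a contractive left
inverse. So let $d=2$.

After renorming, $X$ is $p$-convex and $Y=X^*$ is $p'$-concave, both with
constant one \cite[1.d.8, 1.d.4]{LT2}. The lattice $Y$ is separable and order
continuous, so it is a K\"othe function space in which the simple functions are
dense \cite[1.b.14]{LT2}. Hence it has an increasing sequence of finite
dimensional sublattices $Y_n$ with dense union. Theorem \ref{sum} applies to
the lattices $Y_n^*$. Restriction maps $X=Y^*$ contractively into
$(\sum_n\oplus Y_n^*)_{\ell_\infty}$. A contractive left inverse sends
$(y_n^*)_n$ to the functional $y\mapsto\lim_{\mathcal U}y_n^*(y)$ on
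$\bigcup_nY_n$, where $\mathcal U$ is a free ultrafilter. This proves the first
assertion.

Szankowski proved that for $1\leq r<s<\infty$ the lattice $\ell_s(L_r(0,1))$
has a closed sublattice without the AP (\cite{S1}; see
\cite[Theorem 1.g.2]{LT2}). For $r=p$ this sublattice is separable, reflexive
and $p$-convex. As the AP passes to complemented subspaces, the second
assertion follows.
\end{proof}

Theorem \ref{bap} and Corollary \ref{lattices} together give Theorem B.

\section{On the uniform approximation property of James' space.}
This section proves Theorem A and has four subsections. We first construct a
finite hierarchy of intervals. We then prove the locality of operators, use it
to compare successive traces, and finally deduce the theorem.

\subsection{Patterns and blocks.}
For $n\geq1$ let $q_n$ be the least power of $2$ with $q_n\geq4n^{2p'}$, and
let $\ff_n$ be the field with $q_n$ elements. Put $\theta_n=(2/3)^n$. Fix a set
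$\Pi_n$ of $q_n+1$ non-zero linear forms $j(u_1,u_2)=j_1u_1+j_2u_2$ on
$\ff_n^2$, no two of them proportional. The same formula defines a map
$j:E^2\to E$ for every vector space $E$ over $\ff_n$.

We define finite partitions $W_n$ of $[0,1]$, whose intervals are called
\emph{letters}. Some of the letters are called \emph{terminal}.

\begin{defn}
The pattern $W_0$ consists of one terminal letter. To obtain $W_n$, cut $[0,1]$
into $q_n^2$ equal intervals, indexed by $m\in\ff_n^2$. The first third $G_m$
of the $m$-th interval is cut into $2^{q_n^4}$ equal non-terminal letters. The
remaining two thirds are cut into $q_n+1$ equal intervals $U_{m,j}$,
$j\in\Pi_n$, each of which carries an affine copy of $W_{n-1}$, with the same
terminal letters.
\end{defn}

The terminal letters of $W_n$ have total length $\theta_n$, and $\log|W_n|$ is
bounded by a polynomial in $n$. For a finite sequence $H$ of letters, let
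$w(H)$ be the product of their lengths. Put $L_n=\lceil(n+1)/\theta_n\rceil$,
and let $\HH_n$ be the set of sequences of fewer than $L_n$ non-terminal
letters of $W_n$, including the empty sequence. Then
\begin{equation}\label{weight}
\sum_{H\in\HH_n}w(H)\leq\sum_{l\geq0}(1-\theta_n)^l=\theta_n^{-1}.
\end{equation}

We also fix finite vector spaces $E_n$ over $\ff_n$, $n\geq1$, and injective
maps
\begin{equation}\label{code}
\iota_n:\HH_n\times\Pi_n\times\ff_n\times E_n\to E_{n-1}^2\qquad(n\geq2).
\end{equation}
To see that these exist, choose $E_n$ with
$0\leq\log|E_n|-c(7/4)^n\leq\log q_n$. Then
\[2\log|E_{n-1}|-\log|E_n|\geq\frac c4(7/4)^{n-1}-\log q_n,\]
whereas $\log|\HH_n\times\Pi_n\times\ff_n|$ is at most a polynomial in $n$
times $(3/2)^n$. So any large constant $c$ will do.

Everything so far depends only on $p$. Now fix an integer $N\geq2$ and an
integer $R\geq2$, which will be specified in Lemma \ref{dom}. The interval
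$[0,1]$ is the \emph{cell} of generation $0$. Every cell of generation $t$
carries a copy of $W_N$, and each letter of this copy is cut into $R$ equal
cells of generation $t+1$. The \emph{address} of a cell of generation $t$ is
the sequence $s\in W_N^t$ of the letters which lead to it. The cells with
address $s$ have total length $w(s)$.

For $1\leq n\leq N$ the pattern $W_N$ contains, by construction, a number of
copies of $W_n$. Given an address $s$, delete the letters which lie outside
these copies and read the remaining ones as letters of $W_n$. Call the result
$H_n(s)$. Note that $H_N(s)=s$ and that $H_n(s)$ determines $H_{n-1}(s)$. We
say that $s$ is \emph{admissible} if $H_n(s)\in\HH_n$ for all $1\leq n\leq N$.

\begin{defn}
Consider a cell with an admissible address $s$, and the copy of $W_N$ which it
carries. Each interval $O$ occupied there by a copy of $W_n$ is an $n$-block,
and its history is $H(O)=H_n(s)$.
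\end{defn}

There are finitely many blocks. The $(n-1)$-blocks are exactly the intervals
$\varphi_O(U_{m,j})$, where $O$ is an $n$-block, $m\in\ff_n^2$ and $j\in\Pi_n$.

\begin{lem}\label{blocks}
For $1\leq n\leq N$ the $n$-blocks have the following properties.
\begin{enumerate}
\item[(i)] If two distinct blocks overlap, they can be named $O$ and $O'$ so
that $O'\subseteq\varphi_O(x)$ for a letter $x$ of $W_n$, and $H(O')$ begins
with $H(O)^\smallfrown x$. In particular, blocks with the same history do not
overlap.
\item[(ii)] The blocks with history $H$ have total length at most $w(H)$.
\item[(iii)] $\theta_n\sum_O|O|\geq1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the construction. For the other parts let $x_1,x_2,\dots$
be independent letters of $W_N$, each chosen with probability equal to its
length. Those which fall into copies of $W_n$ form a sequence $y_1,y_2,\dots$
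of independent letters of $W_n$, again distributed according to length.

The total length in (ii) is at most the sum over $t$ of the probabilities that
$H_n(x_1,\dots,x_t)=H$ and $x_{t+1}$ falls into a copy of $W_n$. These events
are disjoint, and each implies that $(y_i)$ begins with $H$. This proves (ii).

All terminal letters of $W_N$ lie in the copies of $W_n$, and they fill a
proportion $\theta_n$ of each copy. Hence $\theta_n\sum_O|O|$ is the
probability that the letters preceding the first terminal $x_t$ form an
admissible address. The complementary event has probability at most
$\sum_{l\geq1}(1-\theta_l)^{L_l}\leq\sum_{l\geq1}e^{-l-1}<1/2$.
\end{proof}

\subsection{The locality of operators.}
Let $Z_n$ be the space of continuous functions on $[0,1]$ which vanish at $0$
and $1$ and are affine on the letters of $W_n$. An \emph{$n$-functional} is an
expression $\xi=\sum_ic_i\Delta_{A_i}$, where the $A_i$ are non-overlapping
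intervals and each is a union of letters of $W_n$. We write
$|\xi|=\|(c_i)\|_{p'}$. An \emph{$n$-measure} is a probability measure on
$[0,1]$ with a density that is constant on each letter of $W_n$. For an
$n$-block $O$, a function $z\in Z_n$ and an $n$-functional $\xi$, put
\[z_O=|O|^{1/p}\,z\circ\varphi_O^{-1}\quad\text{(extended by $0$)},\qquad
\xi_O(f)=|O|^{1/p'}\xi(f\circ\varphi_O).\]

Suppose that an $n$-measure $\mu_H$ is given for every $H\in\HH_n$. For all
other finite sequences $H$ of letters of $W_n$, let $\mu_H$ be Lebesgue
measure. Define
\begin{equation}\label{density}
\delta(\emptyset)=1,\qquad\delta(H^\smallfrown x)=\delta(H)\mu_H(x)/|x|.
\end{equation}
The next lemma is a finite version of the $c_0$ estimate for dominated
sequences in \cite{AAK}.

\begin{lem}\label{dom}
If $R$ is large enough, depending on $N$ and $p$, the following holds. Let
$1\leq n\leq N$, and for each $H\in\HH_n$ let $z_H\in Z_n$ be dominated by an
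$n$-measure $\mu_H$. Then for all signs $\eta_O$ the function
\[g=\sum_O\eta_O\,\delta(H(O))^{1/p}(z_{H(O)})_O,\]
where $O$ runs over the $n$-blocks, has norm at most $3$.
\end{lem}
\begin{proof}
For $t\leq L_N$ let $\nu_t$ be the measure with density $\delta(H_n(s))$ on the
cells of address $s\in W_N^t$. Consider such a cell, with $t<L_N$, and put
$H=H_n(s)$. Outside its copies of $W_n$ the measures $\nu_{t+1}$ and $\nu_t$
coincide. On a copy $O$ the measure $\nu_{t+1}$ is the image of
$\delta(H)|O|\mu_H$ under $\varphi_O$. So both measures give the cell the same
mass. It follows that $\nu=\nu_{L_N}$ is a probability measure which gives each
cell of generation $t$ the same mass as $\nu_t$ does.

Write $g=\sum_{t<L_N}g_t$, where $g_t$ collects the blocks coming from cells of
generation $t$. Each term of $g_t$ is dominated by $\nu_{t+1}$. By Lemma
\ref{glue}, $g_t$ is dominated by $2^{p-1}\nu_{t+1}$.

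Let $C_N$ denote constants depending only on $N$ and $p$. The densities of the
$\nu_t$ are at most $C_N$. The cells of generation $t\leq L_N$, and their
letters, have lengths between $R^{-t}/C_N$ and $R^{-t}$. Since
$\|z_H\|_\infty\leq1$, we have $\|g_t\|_\infty\leq C_NR^{-t/p}$. Since $g_t$ is
affine on these letters, its Lipschitz constant is at most $C_NR^{t/p'}$. By
(\ref{scale}),
\[|\Delta_Ig_t|\leq C_N|I|^{1/p}\gamma(R^t|I|).\]

Fix an interval $I$. At most one $t$ satisfies $R^{-1/2}<R^t|I|\leq R^{1/2}$.
For all other $t$ we have $\gamma(R^t|I|)\leq\ee_R$, where
$\ee_R=\max\{R^{-1/(2p)},R^{-1/(2p')}\}$. For the exceptional $t$, the interval
$I$ consists of cells of generation $t+1$ and at most two parts of such cells,
so
\[\nu_{t+1}(I)\leq\nu(I)+C_NR^{-t-1}\leq\nu(I)+C_NR^{-1/2}|I|.\]
Altogether $|\Delta_Ig|\leq2\nu(I)^{1/p}+C_N\ee_R|I|^{1/p}$. Hence
$\|g\|\leq2+C_N\ee_R$, which is at most $3$ for large $R$.
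\end{proof}

From now on $R$ is as in Lemma \ref{dom} and $T$ is a bounded operator on
$V_p$. A \emph{labelling} is a map $\lambda$ on the set of $n$-blocks such that
$\lambda(O)$ determines $H(O)$. It defines a bilinear form on pairs of an
$n$-functional and an element of $Z_n$, namely
\[B_\lambda(\xi,z)=\theta_n\sum_{\lambda(O)=\lambda(O')}\xi_O(Tz_{O'}).\]
Part (ii) below is the locality mentioned in the introduction.

\begin{prop}\label{local}
Let $\lambda$ be a labelling of the $n$-blocks.
\begin{enumerate}
\item[(i)] $|B_\lambda(\xi,z)|\leq2\|T\||\xi|\|z\|$ for all $\xi$ and $z$.
\item[(ii)] Let $(\xi,z,\mu)$ be a random triple with finitely many values,
consisting of an $n$-functional with $|\xi|\leq1$, a function in $Z_n$ and an
$n$-measure. Suppose that $\mu$ dominates $z$ and vanishes on the intervals of
$\xi$. If $\E\mu$ has density at most $K$, where $K>1$, then
\[|\E B_\lambda(\xi,z)|\leq3\|T\|(K\theta_n)^{1/p}.\]
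\end{enumerate}
\end{prop}
\begin{proof}
Let $(\eta_v)$ be independent random signs, indexed by the values of $\lambda$.

(i) For $H\in\HH_n$ put $g_H=\sum\eta_{\lambda(O)}z_O$ and
$h_H=\sum\eta_{\lambda(O)}\xi_O$, both sums being over the blocks with history
$H$. By Lemmas \ref{glue} and \ref{blocks} and by (\ref{dual}),
\[\|g_H\|\leq2w(H)^{1/p}\|z\|,\qquad\|h_H\|\leq w(H)^{1/p'}|\xi|.\]
Since $B_\lambda(\xi,z)=\theta_n\sum_H\E h_H(Tg_H)$, the assertion follows from
(\ref{weight}).

(ii) The measure $\mu'=(K\,dx-\E\mu)/(K-1)$ is an $n$-measure. Choose triples
$(\xi_H,z_H,\mu_H)$, $H\in\HH_n$, independently of each other and of the signs,
as follows. With probability $1/K$ take a sample of $(\xi,z,\mu)$, and
otherwise take $(0,0,\mu')$. Then $\E\mu_H$ is Lebesgue measure. Therefore the
number $\delta(H)$ in (\ref{density}) is a product of independent factors of
mean one, and it is independent of the triple chosen at $H$. Put
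\[g=\sum_O\eta_{\lambda(O)}\delta(H(O))^{1/p}(z_{H(O)})_O,\qquad
h=\sum_O\eta_{\lambda(O)}\delta(H(O))^{1/p'}(\xi_{H(O)})_O.\]
Averaging $h(Tg)$ over the signs leaves the pairs of blocks with equal labels,
and such blocks have equal histories. Thus
\begin{equation}\label{mean}
\E h(Tg)=(K\theta_n)^{-1}\E B_\lambda(\xi,z).
\end{equation}

By Lemma \ref{dom} we always have $\|g\|\leq3$. We claim that the intervals
which occur in $h$ with non-zero coefficients do not overlap. Suppose that
$\varphi_O(A)$ overlaps $\varphi_{O'}(A')$, where $O\neq O'$ and $A$, $A'$ are
intervals of $\xi_{H(O)}$, $\xi_{H(O')}$. By Lemma \ref{blocks}(i) we may
assume that $O'\subseteq\varphi_O(x)$ for a letter $x$. Then $x\subseteq A$, so
$\mu_{H(O)}(x)=0$. As $H(O')$ begins with $H(O)^\smallfrown x$, we get
$\delta(H(O'))=0$, which proves the claim.

Now (\ref{dual}), Lemma \ref{blocks}(ii) and (\ref{weight}) give
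\[\E\|h\|^{p'}\leq\sum_Hw(H)\,\E\big(\delta(H)|\xi_H|^{p'}\big)
\leq(K\theta_n)^{-1}.\]
Hence $|\E h(Tg)|\leq3\|T\|(K\theta_n)^{-1/p'}$, and (\ref{mean}) completes the
proof.
\end{proof}

\subsection{The comparison of successive traces.}
We attach to every $n$-block $O$ an element $\tau(O)\in E_n^2$, by downward
induction on $n$. On the $N$-blocks let $\tau=0$. For an $n$-block $O$ with
$n\geq2$ use (\ref{code}) to put
\[\tau(\varphi_O(U_{m,j}))=\iota_n\big(H(O),j,j(m),j(\tau(O))\big).\]
We consider the following labellings of the $n$-blocks:
\[\lambda_n(O)=(H(O),\tau(O)),\qquad
\lambda_{n,j}(O)=(H(O),j(\tau(O)))\quad(j\in\Pi_n).\]
The history of an $n$-block determines the history of the $(n-1)$-blocks
$\varphi_O(U_{m,j})$. Hence $\varphi_O(U_{m,j})$ and $\varphi_{O'}(U_{m',j'})$
have the same label $\lambda_{n-1}$ if and only if
\begin{equation}\label{same}
j=j',\qquad j(m)=j(m')\qquad\text{and}\qquad\lambda_{n,j}(O)=\lambda_{n,j}(O').
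\end{equation}

Let $\mathcal D_n$ be the family of dyadic intervals of lengths $2^{-e}$,
$0\leq e<q_n^4$. A \emph{random} $D\in\mathcal D_n$ is one chosen with
probability $q_n^{-4}|D|$. Put $D_m=\varphi_{G_m}(D)$. Both halves of $D_m$ are
unions of letters of $W_n$. We define the traces
\[\beta_n=q_n^{-2}\,\E_D\sum_mB_{\lambda_n}(\Delta_{D_m^-},\Lambda_{D_m}),\qquad
\beta_{n,j}=q_n^{-2}\,\E_D\sum_{j(m)=j(m')}
B_{\lambda_{n,j}}(\Delta_{D_m^-},\Lambda_{D_{m'}}),\]
and we let $\bar\beta_n$ be the average of $\beta_{n,j}$ over $j\in\Pi_n$.

\begin{lem}\label{star}
For $1\leq n\leq N$ we have $|\beta_n-\bar\beta_n|\leq C\|T\|/q_n$.
\end{lem}
\begin{proof}
Write $q=q_n$ and $\ff=\ff_n$. To a pair $\alpha=(O,m)$, where $O$ is an
$n$-block and $m\in\ff^2$, attach
$u(\alpha)=(m,\tau(O))\in(\ff\oplus E_n)^2$. Its two components are
$u_i(\alpha)=(m_i,\tau_i(O))$, $i=1,2$. For $\alpha'=(O',m')$ put
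\[t(\alpha,\alpha')=q^{-2}\,\E_D\,
(\Delta_{D_m^-})_O\big(T(\Lambda_{D_{m'}})_{O'}\big).\]
Both $\beta_n$ and $\beta_{n,j}$ are sums of $\theta_nt(\alpha,\alpha')$ over
pairs with $H(O)=H(O')$. For $\beta_n$ the further condition is
$u(\alpha)=u(\alpha')$, and for $\beta_{n,j}$ it is
$j(u(\alpha))=j(u(\alpha'))$.

A non-zero element of $(\ff\oplus E_n)^2$ is annihilated by exactly one
$j\in\Pi_n$ if its components are linearly dependent, and by none otherwise.
Therefore
\begin{equation}\label{count}
\sum_j\beta_{n,j}-q\beta_n=\theta_n\sum_{H\in\HH_n}\Sigma_H,
\end{equation}
where $\Sigma_H$ is the sum of $t(\alpha,\alpha')$ over the pairs with history
$H$ for which the components of $u(\alpha')-u(\alpha)$ are linearly dependent.

Fix $H$, and from now on consider only blocks with history $H$. Label the $q^4$
generations of $\mathcal D_n$ bijectively by the $2\times2$ matrices over
$\ff$, and let $e(D)$ be the matrix of the generation of $D$. Since $q\geq4$,
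at least half of these matrices are invertible. So there is a real function $F$
on the matrices with $|F|\leq1$ and mean zero, which equals $1$ on the singular
ones.

Choose uniformly and independently a linear map $A:\ff\oplus E_n\to\ff^2$, a
$2\times2$ matrix $X$, and signs $\eta_D$, $D\in\mathcal D_n$. Let $r(\alpha)$
be the sum of $X$ and the matrix with columns $Au_1(\alpha)$, $Au_2(\alpha)$.
Then $r(\alpha)$ is uniformly distributed and independent of
$r(\alpha')-r(\alpha)$. This difference is singular if the components of
$u(\alpha')-u(\alpha)$ are dependent, and it is uniformly distributed
otherwise. Thus $\E F(r(\alpha')-r(\alpha))$ is $1$ in the first case and $0$
in the second. Put
\begin{align*}
g&=\sum_{\alpha'}\sum_{D\in\mathcal D_n}\eta_DF\big(r(\alpha')-e(D)\big)
(q^{-2}|D|)^{1/p}(\Lambda_{D_{m'}})_{O'},\\
h&=\sum_\alpha\ \sum_{D:\,e(D)=r(\alpha)}\eta_D(q^{-2}|D|)^{1/p'}
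(\Delta_{D_m^-})_O.
\end{align*}
Averaging $h(Tg)$ over the signs leaves the terms with the same $D$ in $g$ and
$h$. The event $r(\alpha)=e(D)$ has probability $q^{-4}$, so
\[\E h(Tg)=\sum_{\alpha,\alpha'}t(\alpha,\alpha')\,
\E F\big(r(\alpha')-r(\alpha)\big)=\Sigma_H.\]

The intervals $\varphi_O(G_m)$ do not overlap. On each of them $h$ uses a
single generation of $\mathcal D_n$, so $\|h\|^{p'}\leq w(H)$ by (\ref{dual}).
By Lemma \ref{hats}, the part of $g$ on $\varphi_{O'}(G_{m'})$ has norm at most
$C(q^{-2}|O'|)^{1/p}$, so $\|g\|^p\leq Cw(H)$ by Lemma \ref{glue}. Hence
$|\Sigma_H|\leq C\|T\|w(H)$, and by (\ref{weight}) the quantity (\ref{count})
has modulus at most $C\|T\|$. This quantity equals
$(q+1)(\bar\beta_n-\beta_n)+\beta_n$, and $|\beta_n|\leq4\|T\|$ by Proposition
\ref{local}(i). The lemma follows.
\end{proof}

\begin{lem}\label{link}
For $2\leq n\leq N$ we have
\[|\bar\beta_n-\beta_{n-1}|\leq C\|T\|\big(q_n^{-1/p'}+(q_n\theta_n)^{1/p}\big).\]
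\end{lem}
\begin{proof}
Write $q=q_n$. Fix $j\in\Pi_n$ and put $B=B_{\lambda_{n,j}}$. Choose
independently a uniform $y\in\ff_n$, a random $D\in\mathcal D_n$, and a random
interval $I$ distributed as the intervals in the definition of $\beta_{n-1}$.
That is, $I=D'_{m'}$ in the pattern $W_{n-1}$, with $D'\in\mathcal D_{n-1}$
random and $m'\in\ff_{n-1}^2$ uniform.

For each of the $q$ indices $m$ with $j(m)=y$, let $a_m,b_m$ be the left and
right halves of $D_m$, and let $c_m,d_m$ be the left and right halves of
$\varphi_{U_{m,j}}(I)$. Put $\rho_a=\sum\rho_{a_m}$ and
$\Delta_a=\sum\Delta_{a_m}$, the sums being over these $m$, and similarly for
$b,c,d$. By definition,
\[\beta_{n,j}=q^{-1}\E B(\Delta_a,\rho_a-\rho_b).\]
Put also
\[\beta_{n,j}'=q^{-1}\E B(\Delta_c,\rho_c-\rho_d).\]
Rewriting a term of $\beta_{n-1}$ in terms of $n$-blocks produces the factor
$|U_{m,j}|^{1/p}|U_{m,j}|^{1/p'}=|U_{m,j}|$, and
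\[\theta_{n-1}|U_{m,j}|=\frac{\theta_n}{q^2(q+1)}.\]
Together with (\ref{same}), this shows that $\beta_{n-1}$ is the average of
$\beta_{n,j}'$ over $j$. So it suffices to estimate
$\beta_{n,j}-\beta_{n,j}'$.

We have $\Delta_a+\Delta_c=\Delta_{[0,1]}-\zeta$, where $\zeta$ is the sum of
the increments over the at most $2q+1$ intervals complementary to the $a_m$ and
the $c_m$. Bilinearity gives
\begin{multline}\label{identity}
B(\Delta_a,\rho_a-\rho_b)-B(\Delta_c,\rho_c-\rho_d)
=B(\Delta_a,\rho_c-\rho_b)+B(\Delta_c,\rho_d-\rho_a)\\
-B(\zeta,\rho_a-\rho_c)+B(\Delta_{[0,1]},\rho_a-\rho_c).
\end{multline}
Each function $z$ on the right belongs to $Z_n$. It rises and falls alternately
by $1$ on $2q$ intervals and is constant between them. Let $\mu$ be the
$n$-measure which spreads the mass $1/(2q)$ uniformly over each of these
intervals. For every interval $A$ we have $|\Delta_Az|\leq\min\{1,2q\mu(A)\}$,
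so $(2q)^{-1/p}z$ is dominated by $\mu$.

We next bound $\E\mu$. Each $m$ satisfies $j(m)=y$ with probability $1/q$. The
uniform distribution on $D_m$, averaged over $D$ and over all $m$, has density
$3$ on $\bigcup_mG_m$. So the same average for $a_m$ or $b_m$ has density at
most $6$. The same bound holds for the halves of $I$ in $W_{n-1}$. Since
$|\bigcup_mU_{m,j}|=2/(3(q+1))$, the average for $c_m$ or $d_m$ has density at
most $9(q+1)$. Thus $\E\mu$ has density at most $K=9(q+1)$.

In each of the first three terms on the right of (\ref{identity}), the
functional $\xi$ satisfies $|\xi|\leq(2q+1)^{1/p'}$, and the corresponding
$\mu$ vanishes on its intervals. By Proposition \ref{local}(ii), the
expectation of each of these terms has modulus at most
$Cq\|T\|(q\theta_n)^{1/p}$. By Proposition \ref{local}(i), the fourth term has
modulus at most $2\|T\|(2q)^{1/p}$. Dividing by $q$ finishes the proof.
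\end{proof}

\subsection{The failure of the uniform approximation property.}

\begin{prop}\label{rank}
For every $M\geq1$ there is an integer $k$ with the following property. For
every $r$ there is a set of at most $k$ continuous piecewise affine functions
in $V_p$ such that every operator $T$ on $V_p$ which fixes them and satisfies
$\|T\|\leq M$ has rank greater than $r$.
\end{prop}
\begin{proof}
By Lemmas \ref{star} and \ref{link},
\[|\beta_n-\beta_{n-1}|\leq\ee_n\|T\|,\qquad
\ee_n=C\big(q_n^{-1/p'}+(q_n\theta_n)^{1/p}\big).\]
The numbers $\ee_n$ do not depend on $N$, and they are summable by the choice
of $q_n$ and $\theta_n$. Choose $n_0\geq1$ with $M\sum_{n>n_0}\ee_n\leq1/4$,
and put
\[k=|\HH_{n_0}|\,|E_{n_0}|^2\,q_{n_0}^2\,|\mathcal D_{n_0}|.\]
For any $N>n_0$ consider the functions
\[\sum_{O:\,\lambda_{n_0}(O)=v}(\Lambda_{D_m})_O\qquad
(v\in\HH_{n_0}\times E_{n_0}^2,\ m\in\ff_{n_0}^2,\ D\in\mathcal D_{n_0}).\]
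There are at most $k$ of them. Suppose that $T$ fixes them, that $\|T\|\leq M$,
and that $T$ has rank at most $r$. Blocks with the same label do not overlap,
and $(\Delta_{D_m^-})_O((\Lambda_{D_m})_O)=|O|$. So Lemma \ref{blocks}(iii)
gives $\beta_{n_0}=\theta_{n_0}\sum_O|O|\geq1/2$, and hence $\beta_N\geq1/4$.

On the other hand, fix $H\in\HH_N$ and $D\in\mathcal D_N$. For $m\in\ff_N^2$
put $g_m=\sum(\Lambda_{D_m})_O$ and $h_m=\sum(\Delta_{D_m^-})_O$, the sums
being over the $N$-blocks with history $H$. By Lemma \ref{glue} and
(\ref{dual}),
\[\Big\|\sum_mt_mg_m\Big\|\leq2w(H)^{1/p}\|t\|_p,\qquad
\Big\|\sum_mt_mh_m\Big\|\leq w(H)^{1/p'}\|t\|_{p'}.\]
So the matrix $(h_m(Tg_{m'}))_{m,m'}$ has norm at most $2Mw(H)$ on $\ell_p$. It
has at most $r$ non-zero eigenvalues, counted with multiplicity, so its trace
has modulus at most $2rMw(H)$. Since $\tau=0$ on the $N$-blocks, $\beta_N$ is
obtained from these traces by averaging over $D$, adding over $H$ and
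multiplying by $\theta_Nq_N^{-2}$. By (\ref{weight}),
$|\beta_N|\leq2rM/q_N^2$. This is a contradiction once $q_N^2>8rM$.
\end{proof}

We can now prove Theorem A.

\begin{thm}\label{main}
For every $1<p<\infty$ the spaces $J_p$, $V_p^0$ and $V_p$ fail the uniform
approximation property.
\end{thm}
\begin{proof}
For $V_p$ this is Proposition \ref{rank}. Given $M$ and $r$, let
$f_1,\dots,f_k$ be the functions provided there. Let
$\Gamma=\{0=t_0<\dots<t_l=1\}$ contain all their break points, so that
$P_\Gamma f_i=f_i$.

If an operator $S$ on $V_p^0$ fixes the $f_i$ and $\|S\|\leq M$, then
Proposition \ref{rank} applies to $SP_\Gamma$. So $S$ has rank greater than
$r$.

For $J_p$, define $A:V_p\to J_p$ by $Af=(f(t_0),\dots,f(t_l),0,0,\dots)$. For
$y=(y_0,y_1,\dots)\in J_p$ let $By$ be the piecewise affine function which
takes the value $y_i-y_0$ at $t_i$. Then $\|A\|\leq2$, $\|B\|\leq1$ by Lemma
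\ref{affine}, and $BA=P_\Gamma$. If an operator $S$ on $J_p$ fixes the $Af_i$
and $\|S\|\leq M/2$, then Proposition \ref{rank} applies to $BSA$. So again $S$
has rank greater than $r$. As $k$ depends only on $M$ and $p$, the theorem
follows.
\end{proof}

The UAP passes to complemented subspaces. Heinrich's results \cite{He}, quoted
in the introduction, therefore give the following.

\begin{cor}
Every Banach space which contains a complemented copy of $J$ or $J^*$ fails the
UAP. This applies in particular to the James tree space. Moreover, some
ultrapower of $J$ fails the BAP.
\end{cor}

\end{document}
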